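\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Positive product formulas for Bessel functions on Lorentz cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all indices for which the Bessel functions of a symmetric cone of rank two have a positive product formula. On the Lorentz cone of dimension $d+2$ this happens if and only if $\mu\ge(d+1)/2$. For the cones of $2\times2$ matrices positivity was known for $\mu=d$ and $\mu\ge 3d/2$. The convolution is built from squares of Gaussian variables and a Riesz distribution which need not be a measure. The construction extends to real values of $d$. We thereby prove the conjectured positive product formula for Dunkl type Bessel functions of the root system $B_2$ whenever one of the two multiplicities is at least $1/2$.
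\end{abstract}
\maketitle

\section{Introduction}

This article answers, for all irreducible symmetric cones $\Omega$ of rank two, the following question: for which indices $\mu$ do the Bessel functions $\J_\mu$ of $\Omega$ (see \cite{H,FT,FK}) satisfy
\begin{equation}\label{eq:product}
\J_\mu(a,y)\J_\mu(b,y)=\int\J_\mu(x,y)\,\nu_{a,b}(dx),\qquad a,b\in\Om,
\end{equation}
with probability measures $\nu_{a,b}$ not depending on $y$? On a matrix cone and for special values of $\mu$, the measure $\nu_{a,b}$ is the law of the square of a sum of two independent, rotation invariant rectangular matrices with squares $a$ and $b$. We thus ask in which real ``dimensions'' such matrices can be added.

On the half line the answer is $\mu\ge1/2$. This is Gegenbauer's formula, on which Kingman's radial random walks \cite{Ki} rest. The closest earlier work in higher rank is due to R\"osler \cite{R07}. She treats $q\times q$ matrices over $\R$, $\mathbb C$ or $\mathbb H$, with $d=1,2,4$ respectively. Her product formula holds for the geometric indices $\mu=pd/2$ with integers $p\ge q$, and for all $\mu\ge d(q-\frac12)$. We refer to \cite{RV26} for a recent survey. For $q=2$ one obtains
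\begin{equation}\label{eq:known}
\mu\in\{d\}\cup[3d/2,\infty).
\end{equation}
This set has the shape of a Wallach set, and whether its gap is genuine was, to our knowledge, open. The gap cannot be closed by raising the index from $\mu=d$, since Sonine formulas on cones are subject to Wallach type restrictions themselves \cite{RV18}.

A related conjecture (see \cite{R03}) states that the Bessel functions of Dunkl theory have a positive product formula for nonnegative multiplicities. For the root system $B_2$ they are known to have a positive Laplace representation, made explicit in \cite{AD}. The product formula was known for reducible and geometric multiplicities and, by \cite{R07}, on three half lines with $k_2\in\{\frac12,1,2\}$ and on their mirror images. We obtain two results:
\begin{itemize}
\item For every $d\ge1$, formula \eqref{eq:product} holds on the Lorentz cone of dimension $d+2$ if and only if $\mu\ge(d+1)/2$ (Theorem \ref{thm:main}). In particular there is no gap, and there are no isolated indices.
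\item The conjecture holds for $B_2$ and all $k_1,k_2\ge0$ with $\max(k_1,k_2)\ge1/2$ (Theorem \ref{thm:B2}).
\end{itemize}
The first result is a complete solution in rank two. The second is not complete: we do not treat the square $0<k_1,k_2<1/2$. We make no claim in higher rank.

The idea is best seen for real $2\times2$ matrices, where $d=1$ and $\mu=p/2$. Take two $p\times2$ matrices
\[
g_0=\begin{pmatrix}\mathrm{Id}\\0\end{pmatrix},\qquad
g_1=\begin{pmatrix}B+X\\N\end{pmatrix},
\]
with $B$ symmetric and $X$ antisymmetric. Then $A=g_1^\top g_1$ satisfies
\begin{equation}\label{eq:square}
A=B^2+\big(X^\top X+BX-XB\big)+N^\top N,
\end{equation}
and $(g_0+g_1)^\top(g_0+g_1)=\mathrm{Id}+A+2B$. For Gaussian $g_1$ the last term in \eqref{eq:square} is a Wishart matrix with $p-2$ degrees of freedom. No such matrix exists for $2<p<3$, which explains the gap in \eqref{eq:known}. However, $X$ is never observed. So only the sum of the last two terms has to exist, conditionally on $B$. We show that it does for all real $p\ge2$, and likewise for every $d$.

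The article is organized as follows. Section \ref{sec:not} fixes notation, and Section \ref{sec:transl} turns \eqref{eq:product} into a moment problem. Section \ref{sec:key} contains the central positivity result. In Section \ref{sec:lorentz} we solve the moment problem on Lorentz cones, and in Section \ref{sec:B2} we apply the construction to the root system $B_2$.

\subsection{Notation and some Jordan algebraic notions}\label{sec:not}
Our reference for symmetric cones is \cite{FK}. For an integer $d\ge1$ let $V=\R\times\R^{d+1}$, with elements $x=(x_0,x')$, unit $e=(1,0)$ and
\[
x^2=(x_0^2+|x'|^2,\,2x_0x'),\qquad \bar x=(x_0,-x'),\qquad \Delta(x)=x_0^2-|x'|^2 .
\]
The eigenvalues of $x$ are $x_0\pm|x'|$. We put $\tr x=2x_0$ and $(x|y)=2(x_0y_0+x'\cdot y')$. Then
\begin{equation}\label{eq:algebra}
x^2=(\tr x)x-\Delta(x)e,\qquad \Delta(x+y)=\Delta(x)+(x|\bar y)+\Delta(y),
\end{equation}
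and $x^{-1}=\bar x/\Delta(x)$. The Lorentz cone is $\Omega=\{x_0>|x'|\}$. Every irreducible symmetric cone of rank two is of this form, and $d=1,2,4$ gives the cones of positive definite $2\times2$ matrices. For $a\in\Omega$ there is a self-adjoint linear automorphism $g_a$ of $\Omega$ with
\[
g_ae=a,\qquad \tr(g_ax)=(a|x),\qquad \Delta(g_ax)=\Delta(a)\Delta(x).
\]

For partitions $\lambda=(\lambda_1,\lambda_2)$ set $(\mu)_\lambda=(\mu)_{\lambda_1}(\mu-d/2)_{\lambda_2}$, and let
\[
h(x,y)=1-(x|y)+\Delta(x)\Delta(y).
\]
We use the following facts from \cite[Chapters VII, XI, XII]{FK}:
\begin{itemize}
\item The polynomials on $V$ decompose as $\bigoplus_\lambda\mathcal P_\lambda$. Each $\mathcal P_\lambda$ is invariant under all $g_a$. Its elements are homogeneous of degree $|\lambda|$ and divisible by $\Delta^{\lambda_2}$.
\item There are symmetric kernels $E_\lambda$ with $E_\lambda(\cdot,y)\in\mathcal P_\lambda$ and
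\begin{equation}\label{eq:FK}
\sum_{|\lambda|=j}E_\lambda(x,y)=\frac{(x|y)^j}{j!},\qquad
\sum_\lambda(\mu)_\lambda E_\lambda(x,y)=h(x,y)^{-\mu}.
\end{equation}
\item Let $\D_\mu$ act on $\mathcal P_\lambda$ as multiplication by $(\mu)_\lambda$. For $\mu>d/2$ the Riesz measure $R_\mu$ has a positive density on $\Omega$, and for all polynomials $p$
\begin{equation}\label{eq:riesz}
\int e^{-(u|x)}p(x)\,R_\mu(dx)=\Delta(u)^{-\mu}(\D_\mu p)(u^{-1}),\qquad u\in\Omega .
\end{equation}
\end{itemize}

\section{Bessel functions and generalized translations}\label{sec:transl}

\subsection{Definitions and results}
We call $\mu\in\R$ \emph{regular} if $(\mu)_\lambda\ne0$ for all $\lambda$. For such $\mu$ the Bessel function is the entire function
\[
\J_\mu(x,y)=\sum_\lambda\frac{(-1)^{|\lambda|}}{(\mu)_\lambda}E_\lambda(x,y).
\]
For $x\in\Omega$ this is the usual one-argument Bessel function evaluated at $g_xy$.

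\begin{definition}
A regular index $\mu$ is called \emph{admissible} if for all $a,b\in\Om$ there is a compactly supported probability measure $\nu_{a,b}$ on $\Om$ such that \eqref{eq:product} holds for all $y\in V$.
\end{definition}

For a polynomial $p$ define $\T^\mu_{a,b}p$ by applying $\D_\mu^{-1}$ to $(\D_\mu p)(a+b)$, first in the variable $a$ and then in the variable $b$. This is a polynomial in $(a,b)$ with coefficients rational in $\mu$. Since the spaces $\mathcal P_\lambda$ are invariant,
\begin{equation}\label{eq:cov}
\T^\mu_{ga,gb}\,p=\T^\mu_{a,b}(p\circ g),\qquad g=g_u,\ u\in\Omega .
\end{equation}

\begin{lemma}\label{lem:moments}
A compactly supported measure $\nu_{a,b}$ satisfies \eqref{eq:product} if and only if $\int p\,d\nu_{a,b}=\T^\mu_{a,b}p$ for all polynomials $p$. In particular it is unique.
\end{lemma}

\begin{proof}
Let $p_{j,y}$ be the term of degree $j$ of $\J_\mu(\cdot,y)$. Then $\D_\mu p_{j,y}=(-(\cdot|y))^j/j!$, so the $p_{j,y}$ span all polynomials. By the binomial theorem, $\T^\mu_{a,b}p_{j,y}$ is the term of degree $j$ in $y$ of $\J_\mu(a,y)\J_\mu(b,y)$.
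\end{proof}

Our measures will live on the compact sets
\[
S_{a,b}=\Big\{x:\ 0\le(u|x)\le\big(\sqrt{(u|a)}+\sqrt{(u|b)}\big)^2\text{ for all }u\in\Om\Big\}\subset\Om .
\]
Note that $g_uS_{a,b}=S_{g_ua,g_ub}$.

\begin{remark}\label{rem:closed}
Consider the triples $(\mu,a,b)$ with $\mu>d/2$ and $a,b\in\Om$ for which $\T^\mu_{a,b}$ is integration against a probability measure on $S_{a,b}$. They form a relatively closed set. Indeed, the moments are continuous in $(\mu,a,b)$ and the supports are locally uniformly bounded, so one can pass to weak limits.
\end{remark}

\section{Gaussian squares and Riesz distributions}\label{sec:key}

In this section $d>0$ is a \emph{real} number. We write
\[
\iota_d(x)=\sum_{j\ge0}\frac{(x^2/4)^j}{j!\,(d/2)_j}.
\]
For integer $d$ this is the mean of $e^{x\omega_1}$ over the unit sphere of $\R^d$. Termwise integration gives
\begin{equation}\label{eq:weber}
\int_0^\infty e^{-sr^2/4\tau}\iota_d(\rho r)\,r^{d-1}dr=2^{d-1}\Gamma(d/2)\,(\tau/s)^{d/2}e^{\tau\rho^2/s}.
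\end{equation}
For $c>0$ put
\[
\varphi(t)=t+\frac{y^2}{4t}+\frac{r^2}{4(t+c)},\qquad
U_c=\Big\{(T,y,r):\ r>0,\ T>\inf_{t>0}\varphi(t)\Big\}.
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:U}
\big\{T>\sqrt{y^2+r^2},\ r>0\big\}\subset U_c\subset\big\{T>0,\ T\ge\sqrt{y^2+r^2}-c\big\}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $d,\kappa,c>0$. There is a measure $\sigma_c$ on $U_c$ such that
\begin{equation}\label{eq:key}
\int e^{-sT-\xi y}\iota_d(\rho r)\,d\sigma_c=(s^2-\xi^2-\rho^2)^{-\kappa}\,s^{-d/2}e^{c\rho^2/s}
\end{equation}
for $s>\sqrt{\xi^2+\rho^2}$. It has a density which is jointly measurable in $(c,T,y,r)$ and strictly positive almost everywhere on $U_c$.
\end{proposition}

\begin{remark}
For integer $d$ the factor $s^{-d/2}e^{c\rho^2/s}$ is, up to a constant, the Laplace transform of the image of Lebesgue measure on $\R^d$ under $\chi\mapsto(|\chi|^2,2\sqrt c\,\chi)$. It corresponds to the middle term of \eqref{eq:square}. The first factor is the Laplace transform of a Riesz distribution, which is not a positive measure for $0<\kappa<d/2$.
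\end{remark}

\begin{proof}
Let first $\kappa>1/2$. We start from
\[
(s^2-\xi^2-\rho^2)^{-\kappa}=\frac{s^{-\kappa}}{\Gamma(\kappa)}\int_0^\infty t^{\kappa-1}e^{-ts+t(\xi^2+\rho^2)/s}\,dt .
\]
After multiplication by $s^{-d/2}e^{c\rho^2/s}$, we represent $s^{-d/2}e^{(t+c)\rho^2/s}$ by \eqref{eq:weber} and use
\[
s^{-1/2}e^{t\xi^2/s}=(4\pi t)^{-1/2}\int_\R e^{-sy^2/4t-\xi y}\,dy .
\]
The remaining power $s^{1/2-\kappa}$ is a gamma integral. Hence \eqref{eq:key} holds with
\[
d\sigma_c=\frac{I_\kappa(T,y,r)}{2^{d}\sqrt\pi\,\Gamma(d/2)\Gamma(\kappa)}\,dT\,dy\,r^{d-1}dr,
\]
where
\[
I_\kappa=\frac1{\Gamma(\kappa-\frac12)}\int_0^\infty t^{\kappa-3/2}(t+c)^{-d/2}\big(T-\varphi(t)\big)_+^{\kappa-3/2}dt .
\]
This proves the claim for $\kappa>1/2$. We now continue $I_\kappa$ analytically to the strip $0<\operatorname{Re}\kappa<1$.

Let $(T,y,r)\in U_c$ with $y\ne0$, and put $\tau=t+c$. The monic cubic
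\[
\Pi(\tau)=\tau(\tau-c)\big(\varphi(\tau-c)-T\big)
\]
satisfies $\Pi(0)=-cr^2/4<0$ and $\Pi(c)=cy^2/4>0$. It is negative somewhere on $(c,\infty)$. So it has roots $0<\tau_1<c<\tau_2<\tau_3$, and
\begin{equation}\label{eq:roots}
\begin{gathered}
T=\tau_1+\tau_2+\tau_3-2c,\qquad cr^2/4=\tau_1\tau_2\tau_3,\\
cy^2/4=(c-\tau_1)(\tau_2-c)(\tau_3-c).
\end{gathered}
\end{equation}
Factorizing $T-\varphi$ gives
\[
I_\kappa=\frac1{\Gamma(\kappa-\frac12)}\int_{\tau_2}^{\tau_3}w(\tau)^{\kappa-3/2}f(\tau)\,d\tau,
\]
where
\[
w(\tau)=(\tau-\tau_2)(\tau_3-\tau),\qquad f(\tau)=(1-\tau_1/\tau)^{\kappa-3/2}\tau^{-d/2}.
\]
Let $\tau_0$ be the midpoint and $\ell$ the half length of $[\tau_2,\tau_3]$. Then $\ell^2=w+(\tau-\tau_0)^2$ and $w'=-2(\tau-\tau_0)$. One integration by parts yields
\begin{equation}\label{eq:parts}
I_\kappa=\frac1{\ell^2\,\Gamma(\kappa+\frac12)}\int_{\tau_2}^{\tau_3}w^{\kappa-1/2}\Big(\kappa f+\frac{\tau-\tau_0}2f'\Big)d\tau .
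\end{equation}
The right hand side is holomorphic in the strip, and we take it as the definition of $I_\kappa$ there. For real $0<\kappa<1$ the function
\[
f(\tau)=\sum_{j\ge0}\frac{(\frac32-\kappa)_j}{j!}\,\tau_1^j\,\tau^{-j-d/2}
\]
is positive and convex. Since $w$ is symmetric about $\tau_0$, we may replace $f'$ by $f'-f'(\tau_0)$ in \eqref{eq:parts}. The integrand is then positive, and so $I_\kappa>0$.

It remains to show that the left hand side of \eqref{eq:key} is holomorphic in the strip. For this we need an integrable majorant. Let $\kappa$ range over a compact subset of the strip, write $\varkappa=\operatorname{Re}\kappa$, and fix $0<\varepsilon\le1/4$ with $\varepsilon\le\varkappa$ on this set. The symbol $\lesssim$ will denote inequality up to a constant and a fixed power of $1+\tau_3$. Put
\[
\alpha=c-\tau_1,\qquad\beta=\tau_2-c,\qquad\gamma=\alpha+\beta,\qquad L=\gamma+2\ell .
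\]
On $[\tau_2,\tau_3]$ we have $|f|\lesssim(\tau-\tau_1)^{\varkappa-3/2}$ and $|f'|\lesssim|f|/(\tau-\tau_1)$. Therefore
\begin{equation}\label{eq:bound}
|I_\kappa|\lesssim\frac L{\ell^2}\int_{\tau_2}^{\tau_3}w^{\varkappa-1/2}(\tau-\tau_1)^{\varkappa-5/2}d\tau
\lesssim(\ell\gamma)^{2\varkappa-2}L^{1/2-\varkappa}.
\end{equation}
To see the last step, note that for $\ell\le\gamma$ the quantities $\tau-\tau_1$, $\gamma$ and $L$ are comparable. For $\ell>\gamma$, the quantities $L$ and $\ell$ are comparable. The lower half of the interval then contributes at most a multiple of
\[
\ell^{\varkappa-1/2}\int_0^\infty x^{\varkappa-1/2}(x+\gamma)^{\varkappa-5/2}dx\lesssim\ell^{\varkappa-1/2}\gamma^{2\varkappa-2}
\]
to the integral. The upper half contributes a multiple of $\ell^{3\varkappa-5/2}$, which is smaller.

By \eqref{eq:roots}, $(T,r^2,y^2)$ is an affine function of the elementary symmetric functions of the roots. For either sign of $y$ we thus have
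\[
dT\,dy\,r^{d-1}dr\lesssim\tau_1^{d/2-1}\big(\alpha\beta(\beta+\ell)\big)^{-1/2}\gamma L\ell\;d\alpha\,d\beta\,d\ell .
\]
We combine this with \eqref{eq:bound} and with $L^{3/2-\varkappa}\lesssim\gamma^{1/2}+\ell^{1/2}$. The density of $|\sigma_c|$ in $(\alpha,\beta,\ell)$ is then
\[
\lesssim\tau_1^{d/2-1}\big(\alpha\beta(\beta+\ell)\big)^{-1/2}(\gamma\ell)^{2\varepsilon-1}\big(\gamma^{1/2}+\ell^{1/2}\big)
\lesssim\tau_1^{d/2-1}(\alpha\beta\ell)^{\varepsilon-1}.
\]
For the term with $\gamma^{1/2}$ we used $\gamma^{2\varepsilon-1/2}\le\alpha^{2\varepsilon-1/2}$ and $(\beta+\ell)^{-1/2}\le\beta^{\varepsilon-1/2}\ell^{-\varepsilon}$. For the other term we used $\ell\le\beta+\ell$ and $\gamma^{2\varepsilon-1}\le(\alpha\beta)^{\varepsilon-1/2}$.

Finally $\iota_d(x)\le C_d(1+|x|)^{C_d}e^{|x|}$. So by \eqref{eq:U} and \eqref{eq:roots} the integrand of \eqref{eq:key} decays exponentially in $\tau_3$. Both sides of \eqref{eq:key} are therefore holomorphic in the strip. They agree for $1/2<\kappa<1$, hence everywhere in it.
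\end{proof}

The next lemma shows that the resulting squares stay in the cone.

\begin{lemma}\label{lem:support}
Let $n,\omega$ be orthonormal vectors and $B=(B_0,\delta n)$ with $\delta>0$. Let $(T,y,r)\in U_{\delta^2}$, and set
\begin{equation}\label{eq:AC}
A=B^2+(T,\,yn+r\omega),\qquad C=e+A+2B .
\end{equation}
Then $A\in\Om$ and $C\in S_{e,A}$.
\end{lemma}

\begin{proof}
Choose $t>0$ with $T\ge\varphi(t)$, where $c=\delta^2$. Split $r=r_1+r_2$ with $r_1=rt/(t+c)$, and put $\chi=r_2/(2\delta)$. Then
\[
T\ge t+\frac{y^2+r_1^2}{4t}+\frac{r_2^2}{4c}\ge\sqrt{y^2+r_1^2}+\chi^2 .
\]
So $(T,yn+r\omega)\in(\chi^2,2\delta\chi\omega)+\Om$. For $\eta\in\R$ and $b=B_0+\eta$, the element
\[
(B+\eta e)^2+(\chi^2,2\delta\chi\omega)=\big(b^2+\chi^2+\delta^2,\ 2\delta(bn+\chi\omega)\big)
\]
lies in $\Om$, because its determinant is $(b^2+\chi^2-\delta^2)^2$. Thus $\eta^2e+2\eta B+A\in\Om$ for all $\eta$. In particular $A,C\in\Om$. Pairing with $u\in\Om$ gives a nonnegative quadratic polynomial in $\eta$, whence $(u|B)^2\le(u|e)(u|A)$.
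\end{proof}

\section{Product formulas on Lorentz cones}\label{sec:lorentz}

Let $d\ge1$ be an integer again, let $\kappa>0$, and put
\[
\mu=\kappa+\frac{d+1}2 .
\]
We define a positive measure $M$ on pairs $(A,B)$ as follows:
\begin{itemize}
\item $B=(B_0,\delta n)$ is distributed according to Lebesgue measure on $V$;
\item given $B$, the triple $(T,y,r)$ is distributed according to $\sigma_{\delta^2}$;
\item $\omega$ is uniform on the unit sphere of $n^\perp\subset\R^{d+1}$.
\end{itemize}
Then $A$ and $C$ are given by \eqref{eq:AC}.

\begin{proposition}\label{prop:M}
After multiplying $M$ by a positive constant, the following assertions hold.
\begin{enumerate}
\item For $m\in\Omega$ and $z\in V$,
\begin{equation}\label{eq:gauss}
\int e^{-(m|A)-2(z|B)}\,dM=\Delta(m)^{-\mu}e^{(z^2|m^{-1})}.
\end{equation}
In particular the marginal of $A$ is $R_\mu$.
\item For every polynomial $p$, the conditional expectation of $p(C)$ given $A$ is $\T^\mu_{e,A}p$.
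\end{enumerate}
\end{proposition}

\begin{proof}
Write $2m=(s,\xi)$, $2z=(\zeta_0,\zeta)$ and $Q=s^2-|\xi|^2$. Integrating over $\omega$ and applying \eqref{eq:key} turns the left hand side of \eqref{eq:gauss} into
\[
Q^{-\kappa}s^{-d/2}\int_V\exp\Big(-(m|B^2)+\frac{|B'|^2|\xi|^2-(B'\cdot\xi)^2}s-2(z|B)\Big)dB .
\]
With $b=B_0+B'\cdot\xi/s$ the exponent equals
\[
-sb^2-2\zeta_0b-\frac Qs|B'|^2-2B'\cdot\Big(\zeta-\frac{\zeta_0\xi}s\Big).
\]
The Gaussian integral is therefore
\[
\pi^{(d+2)/2}s^{d/2}Q^{-(d+1)/2}\exp\Big(\frac{s(\zeta_0^2+|\zeta|^2)-2\zeta_0\,\zeta\cdot\xi}Q\Big).
\]
The last exponent is $(z^2|m^{-1})$, and $Q=4\Delta(m)$. This proves (i).

For (ii) fix $u\in\Omega$ and put $v=u^{-1}$. For small $z$ let
\[
z^v=\frac{z+\Delta(z)\bar v}{h(v,-z)}=\frac{\Delta(u)z+\Delta(z)u}{\Delta(u+z)} .
\]
From \eqref{eq:algebra} we obtain the three identities
\begin{gather*}
h(v,-z)=\Delta(u+z)/\Delta(u),\qquad \tr z^v=\tr z-\big(z^2\,\big|\,(u+z)^{-1}\big),\\
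h(a+v,-z)=h(v,-z)\,h(a,-z^v).
\end{gather*}
By the first two, \eqref{eq:gauss} with $m=u+z$ reads
\begin{equation}\label{eq:left}
\int e^{-(u|A)}e^{-(z|C)}\,dM=\Delta(u)^{-\mu}h(v,-z)^{-\mu}e^{-\tr z^v}.
\end{equation}
On the other hand, \eqref{eq:riesz} gives
\begin{equation}\label{eq:right}
\int e^{-(u|b)}\,\T^\mu_{a,b}p\;R_\mu(db)=\Delta(u)^{-\mu}\,\D_\mu^{-1}\big[(\D_\mu p)(\cdot+v)\big](a).
\end{equation}
We apply this to $p=e^{-(z|\cdot)}$, regarded as a formal power series in $z$ with polynomial coefficients. By \eqref{eq:FK}, $\D_\mu p=h(\cdot,-z)^{-\mu}$. By the third identity and \eqref{eq:FK} again, the right hand side of \eqref{eq:right} is
\[
\Delta(u)^{-\mu}h(v,-z)^{-\mu}e^{-(a|z^v)}.
\]
For $a=e$ this is \eqref{eq:left}. Comparing Taylor coefficients in $z$, we find
\[
\int e^{-(u|A)}p(C)\,dM=\int e^{-(u|A)}\,\T^\mu_{e,A}p\;R_\mu(dA)
\]
for all polynomials $p$ and all $u\in\Omega$. Injectivity of the Laplace transform yields (ii).
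\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be an integer and let $\mu$ be regular.
\begin{enumerate}
\item If $\mu\ge(d+1)/2$, then $\mu$ is admissible, and $\nu_{a,b}$ is supported in $S_{a,b}$.
\item If $\mu<(d+1)/2$, then $\mu$ is not admissible. More precisely, \eqref{eq:product} fails for $a=e$ and $b$ a primitive idempotent.
\end{enumerate}
\end{theorem}

\begin{remark}
For $2\times2$ matrices and $\mu=pd/2$, the admissible real values of $p$ are $p\ge2$ over $\R$, $p\ge3/2$ over $\mathbb C$, and $p\ge5/4$ over $\mathbb H$. In all three cases \eqref{eq:known} amounts to $p\in\{2\}\cup[3,\infty)$.
\end{remark}

\begin{proof}
Let $\mu>(d+1)/2$. We disintegrate the probability measure $e^{-\tr A}M$ with respect to $A$. Apply Proposition \ref{prop:M} to the countably many monomials, and use Lemma \ref{lem:support}. For $R_\mu$-almost every $A$, the conditional law of $C$ is then a probability measure on $S_{e,A}$ with moments $\T^\mu_{e,A}$.

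Since $R_\mu$ has full support, Remark \ref{rem:closed} provides such a measure for every $A\in\Om$. By \eqref{eq:cov} its image under $g_a$ represents $\T^\mu_{a,g_aA}$. This covers all $a\in\Omega$ and $b\in\Om$. Remark \ref{rem:closed} adds the cases $a\in\partial\Omega$ and $\mu=(d+1)/2$. Lemma \ref{lem:moments} now gives (i).

For (ii) we first establish the identity
\begin{equation}\label{eq:Bmoments}
\T^\mu_{e,A}\big[(z|\cdot-e-A)^{2j}\big]=(2j)!\sum_{|\lambda|=j}\frac{E_\lambda(A,z^2)}{(\mu)_\lambda}.
\end{equation}
For $\mu>(d+1)/2$ the left hand side is the conditional expectation of $(z|2B)^{2j}$ given $A$. By \eqref{eq:gauss}, \eqref{eq:FK} and \eqref{eq:riesz}, both sides have the integral
\[
\frac{(2j)!}{j!}\,\Delta(m)^{-\mu}(z^2|m^{-1})^j
\]
against $e^{-(m|A)}R_\mu(dA)$, for every $m\in\Omega$. So they agree. Being polynomial in $A$ and rational in $\mu$, they agree for all $A$ and all regular $\mu$.

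Now take $A=\frac12(1,n)$ with $|n|=1$, and $z=(0,z')$. As $\Delta(A)=0$, only $\lambda=(j,0)$ contributes to \eqref{eq:Bmoments}, and $E_{(j,0)}(A,z^2)=|z'|^{2j}/j!$. Suppose that $\nu_{e,A}$ exists. Let $x$ have this law, and put $Z=x'-n/2$. Then
\[
\mathbb E\,(z'\cdot Z)^{2j}=\frac{(1/2)_j}{(\mu)_j}|z'|^{2j}.
\]
Averaging over unit vectors $z'\in\R^{d+1}$ gives $\mathbb E|Z|^{2j}=(N)_j/(\mu)_j$ with $N=(d+1)/2$. The case $j=1$ forces $\mu>0$. Then
\[
0\le\operatorname{Var}|Z|^2=\frac{N(\mu-N)}{\mu^2(\mu+1)}
\]
forces $\mu\ge N$.
\end{proof}

On the half line, Gegenbauer's formula implies Szeg\H{o}'s theorem that $(z_1z_2+z_1z_3+z_2z_3)^{-\mu}$ is completely monotone for $\mu\ge1/2$ (see \cite{SS}). Here is the analogue on Lorentz cones.

\begin{corollary}
For $\mu\ge(d+1)/2$ the function
\[
\big(\Delta(z_1)\Delta(z_2)\Delta(z_3)\Delta(z_1^{-1}+z_2^{-1}+z_3^{-1})\big)^{-\mu}
\]
on $\Omega^3$ is the Laplace transform of a positive measure on $\Om^3$.
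\end{corollary}

\begin{proof}
The kernel $(a,b)\mapsto\nu_{a,b}$ is weakly continuous, so the measure $R_\mu(da)R_\mu(db)\nu_{a,b}(dx)$ is well defined. On its support $\tr x\le2\tr a+2\tr b$. Hence, for $z_1,z_2\in\Omega$, its Laplace transform is analytic in $z_3$ near $\Om$. By \eqref{eq:riesz} and \eqref{eq:FK} it has the same Taylor series at $z_3=0$ as
\[
\big(\Delta(z_1)\Delta(z_2)\,h(z_1^{-1}+z_2^{-1},-z_3)\big)^{-\mu}.
\]
It remains to note that $h(v,-z)=\Delta(z)\Delta(z^{-1}+v)$.
\end{proof}

\section{Dunkl type Bessel functions of the root system $B_2$}\label{sec:B2}

We finally pass to eigenvalues, where $d$ may be taken real. Let $k_1$ be the multiplicity of the roots $\pm e_i$ and $k_2$ that of the roots $\pm e_1\pm e_2$. For $k_1\ge0$ and $k_2>0$ we set
\[
\kappa=k_1,\qquad d=2k_2,\qquad\mu=\kappa+\frac{d+1}2 .
\]
Let $C_\lambda$ be the Jack polynomials in two variables with parameter $2/d$, normalized by $\sum_{|\lambda|=j}C_\lambda(a)=(a_1+a_2)^j$. Their coefficients are rational in $d$. Put
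\[
F_k(a,y)=\sum_\lambda\frac{C_\lambda(a)C_\lambda(y)}{(\mu)_\lambda\,|\lambda|!\,C_\lambda(1,1)} .
\]
We use two known facts. First, the Bessel function of $B_2$ is
\[
J_k(x,y)=F_k(x^2/2,\,y^2/2),
\]
with squares taken componentwise (see \cite{BF} and \cite[Section 4]{R07}). Second, for integer $d$ the average of $\J_\mu(Oa,-y)$ over $O\in SO(d+1)$ is $F_k$ evaluated at the eigenvalues of $a$ and $y$ (see \cite[Chapter XI]{FK}). Here $O$ acts on the component $a'$.

\begin{theorem}\label{thm:B2}
Let $k_1,k_2\ge0$ with $\max(k_1,k_2)\ge1/2$. For all $x,\tilde x\in\R^2$ there is a probability measure $\nu$ on $\{z\in\R^2:|z|\le|x|+|\tilde x|\}$ such that
\[
J_k(x,y)J_k(\tilde x,y)=\int J_k(z,y)\,\nu(dz),\qquad y\in\mathbb C^2 .
\]
\end{theorem}

\begin{proof}
The rotation by $\pi/4$ exchanges the two families of mirrors, and hence $k_1$ and $k_2$. So we may assume $d\ge1$.

Define a linear functional $\mathcal S^k_{a,b}$ on symmetric polynomials by requiring, degree by degree in $y$, that
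\[
\mathcal S^k_{a,b}F_k(\cdot,y)=F_k(a,y)F_k(b,y).
\]
This determines $\mathcal S^k_{a,b}$ on the basis $(C_\lambda)$. Each $\mathcal S^k_{a,b}p$ is a polynomial, symmetric in the components of $a$ and in those of $b$. Its coefficients are rational in $(\kappa,d)$, without poles for $\kappa\ge0$ and $d>0$.

We have to show that, for $a,b\in\R_+^2$, the functional $\mathcal S^k_{a,b}$ is represented by a probability measure on
\[
\Sigma_{a,b}=\big\{x\in\R_+^2:\ \sqrt{x_1+x_2}\le\sqrt{a_1+a_2}+\sqrt{b_1+b_2}\big\}.
\]
As in Remark \ref{rem:closed}, this property is closed in $(\kappa,d,a,b)$. We may thus assume $\kappa>0$, $d>1$ and $a_1,a_2>0$. Symmetric polynomials will be viewed as polynomials in $\tr$ and $\Delta$.

Suppose first that $d$ is an integer. Averaging \eqref{eq:product} over simultaneous rotations of $a$ and $b$ shows that $\mathcal S^k_{a,b}p$ is the mean of $\T^\mu_{a,Ob}\,p$ over $O\in SO(d+1)$. The image of $e^{-(a|A)}R_\mu(dA)$ under $g_a$ is $\Delta(a)^{-\mu}e^{-\tr b}R_\mu(db)$, which is rotation invariant. So Proposition \ref{prop:M} and \eqref{eq:cov} give
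\begin{equation}\label{eq:orth}
\int e^{-(a|A)}\,q(g_aA)\,\big(p(g_aC)-\mathcal S^k_{a,g_aA}\,p\big)\,dM=0
\end{equation}
for all symmetric polynomials $p$ and $q$. Take $a=(a_0,\varrho e_1)$ with $a_0>|\varrho|$. Apart from the exponential, the integrand is then a polynomial in $a_0$, $\varrho$ and the seven quantities
\begin{equation}\label{eq:seven}
A_0,\quad A'\cdot e_1,\quad|A'|^2,\quad B_0,\quad B'\cdot e_1,\quad|B'|^2,\quad A'\cdot B'.
\end{equation}

Now let $d>1$ be real. We define $A,B,C\in\R\times\R^3$ by \eqref{eq:AC}, with
\[
n=(\cos\theta,\sin\theta,0),\qquad\omega=(-\sin\theta\cos\psi,\ \cos\theta\cos\psi,\ \sin\psi),
\]
for $\theta,\psi\in[0,\pi]$. We let $M_d$ be the positive measure
\[
dB_0\;\delta^d\,d\delta\;\sin^{d-1}\!\theta\,d\theta\;\sin^{d-2}\!\psi\,d\psi\;\sigma_{\delta^2}(dT,dy,dr),
\]
normalized so that $e^{-\tr A}M_d$ has mass one. For integer $d\ge2$ the quantities \eqref{eq:seven} have the same joint law under $M_d$ as under $M$.

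We claim that their moments under $e^{-\tr A}M_d$ are rational in $(\kappa,d)$. Indeed, they are polynomials in
\[
B_0,\quad\delta,\quad T,\quad y,\quad r^2,\quad\cos\theta,\quad r\sin\theta\cos\psi,
\]
and they are unchanged when $\delta$, $y$ and $\cos\theta$ change sign simultaneously. Moreover $\tr A=2(B_0^2+\delta^2+T)$. We integrate in three steps.
\begin{itemize}
\item Odd moments of $\cos\psi$ and $\cos\theta$ vanish, and their even moments are rational in $d$.
\item Differentiate \eqref{eq:key} at $(s,\xi,\rho)=(2,0,0)$. The integral of $T^iy^jr^{2l}e^{-2T}$ against $\sigma_{\delta^2}$ vanishes for odd $j$. For even $j$ it is $2^{-2\kappa-d/2}$ times a polynomial in $(\kappa,d,\delta^2)$.
\item Only even powers of $\delta$ remain. Their normalized moments are polynomial in $d$, and the moments of $B_0$ do not depend on the parameters.
\end{itemize}
This proves the claim.

By Lemma \ref{lem:support} we have $A\in\Om$, and the quantities \eqref{eq:seven} are polynomially bounded in $A_0$. By \eqref{eq:key}, $e^{-\eta A_0}$ is $M_d$-integrable for every $\eta>0$. Hence the left hand side of \eqref{eq:orth}, with $M_d$ in place of $M$, is real analytic in $(a_0,\varrho)$ on $\{a_0>|\varrho|\}$. Its Taylor coefficients at $(1,0)$ are rational in $(\kappa,d)$. They vanish for all integers $d\ge2$ and all $\kappa>0$, so they vanish identically. Thus \eqref{eq:orth} holds for $M_d$ and all real $d>1$.

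Fix $a$ and normalize $e^{-(a|A)}M_d$ to a probability measure. Let $b$ and $x$ be the pairs of eigenvalues of $g_aA$ and $g_aC$, each listed in an independent uniformly random order. Consider the signed measure
\[
\big(\mathbb E[p(x)\mid b]-\mathcal S^k_{a,b}\,p\big)\,\mathbb P(db)
\]
on $\R^2$. It is symmetric and has an exponential moment. By \eqref{eq:orth} it annihilates all symmetric polynomials, hence all polynomials. So it is zero.

Consequently, for almost every $b$, the conditional law of $x$ represents $\mathcal S^k_{a,b}$. It is supported in $\Sigma_{a,b}$ by Lemma \ref{lem:support}. The law of $b$ has support $\R_+^2$: take $B$ small, and use \eqref{eq:U} together with the strict positivity of the density of $\sigma_{\delta^2}$. By closedness the representation holds for every $b\in\R_+^2$. Summing the series for $F_k$ and substituting $z_i=\sqrt{2x_i}$ completes the proof.
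\end{proof}

\begin{remark}
The addition of $2\times N$ matrices at inverse temperature $\beta$ is defined in \cite{X} through the Bessel functions with
\[
k_1=\frac{\beta(N-1)-1}2,\qquad k_2=\frac\beta2 .
\]
By Theorem \ref{thm:B2} it is given by a probability measure for all $N\ge2$ when $\beta\ge1$. For $0<\beta<1$ the same holds as soon as $\beta(N-1)\ge2$.
\end{remark}

\end{document}
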